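# Gapped Mott insulating states of correlated SU(2N) Dirac fermions are valence bond solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a Mott insulator can be gapped without ordering is a delicate question on the honeycomb lattice, where the Lieb-Schultz-Mattis theorem gives no constraint. Quantum Monte Carlo simulations of the half-filled SU(4) and SU(6) Hubbard models found that the gap comes with a $\sqrt3\times\sqrt3$ valence bond solid (VBS). We prove that VBS symmetry breaking is unavoidable in the SU($2N$) model, for every $N$ and every repulsion $U$. Any gapped ground state has long-range order with the symmetry of the columnar and plaquette VBS, or with that of the staggered VBS. The staggered order is absent if the state is reflection positive. Featureless Mott insulators, symmetric gapped spin liquids and pure charge-loop-current insulators are therefore excluded, and the gap of the $L\times L$ system tends to zero at every coupling. A spin gap alone forces staggered order or a soft VBS mode. The proof builds a VBS trial state from the determinant of a random unitary matrix in a skyrmion background.

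## I. Introduction

Strong repulsion turns the Dirac semimetal of the half-filled honeycomb lattice into a Mott insulator, and a basic question is whether this insulator must break a symmetry. For two fermion components, quantum Monte Carlo (QMC) simulations once suggested a gapped spin liquid [1], while larger simulations favor a direct transition to Néel order [2]. General principles do not decide the matter. The Lieb-Schultz-Mattis theorem [3] does not apply with two sites per cell, and featureless wave functions have been constructed on this lattice [4].

With $2N$ components, as in alkaline-earth atoms, Néel order competes with VBS order. Large-$N$ and Berry-phase arguments predict that the paramagnet is a VBS [5,6]. Columnar (cVBS) and plaquette (pVBS) states were found by QMC in a model with explicit exchange [7]. Zhou, Wang, Meng, Wang and Wu [8] simulated the Hubbard model itself for $2N=4$ and $6$, with linear sizes up to $L=15$. They found that the single-particle and spin gaps open together with cVBS order, and they saw no Néel or loop-current order. Transitions of this type have been proposed as fermion-induced quantum critical points [9].

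Exact results mostly concern two components. The semimetal is stable at weak coupling [10]. At strong coupling, recent work gives a charge gap on any graph [11] and Néel order on hypercubic lattices [12]. Reflection positivity restricts the distortions of graphene [13] and the orders of frustrated magnets [14], but does not show that any order occurs. A dichotomy between dimerization and slowly decaying correlations is known for spin chains [15]. To our knowledge, no theorem connects the gap to VBS order in the model of Ref. [8].

In this paper we prove that connection for all $N\ge1$ and $U\ge0$, without a small parameter. The input beyond symmetry is the absence of a sign problem. Combining a positive fermion determinant with topology is an idea of Vafa and Witten [16]. The link between skyrmions and VBS order is due to Haldane and to Read and Sachdev [5]. The derivation of broken translation symmetry from a fractional mean charge follows the spirit of Ref. [17]. The new ingredient is an exact lattice form of the skyrmion operator, defined as a function of the auxiliary field.

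Section II gives the model, the theorems and the auxiliary-field representation. Section III extracts a random unitary from the spin correlations, and Sec. IV derives the VBS order. Section V treats the staggered order. Consequences and limitations are discussed in Sec. VI, and Sec. VII concludes. The thermodynamic limit is handled in the appendices.

## II. Model and Method

### A. The SU(2N) Hubbard model and its VBS patterns

Let $\vec e_1,\vec e_2$ be unit primitive vectors at $60^\circ$. The cell $r\in\mathbb Z^2$ has an $A$ site at $r_1\vec e_1+r_2\vec e_2$ and a $B$ site displaced from it by $-(\vec e_1+\vec e_2)/3$. Put $\epsilon_x=1$ on $A$ and $\epsilon_x=-1$ on $B$. In these coordinates the Dirac points are $\pm K$, with $K=\frac{2\pi}3(1,-1)$. The Hamiltonian is

$$H=\sum_{x,y}\sum_{\alpha=1}^{2N}h_{xy}c^\dagger_{x\alpha}c_{y\alpha}+\frac U2\sum_x\nu_x^2,\qquad \nu_x=n_x-N,\tag{1}$$

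where $h_{xy}=-t<0$ on nearest-neighbor bonds and vanishes otherwise.

Throughout, $\omega$ is any limit of Gibbs states on $L\times L$ tori along a sequence with $L,\beta\to\infty$. Taking $\beta\to\infty$ first is allowed. Then $\omega$ is a ground state [18]. Its Hilbert space is generated by local operators acting on a vector $\Omega$, and carries a Hamiltonian $H_\omega\ge0$ with $H_\omega\Omega=0$.

The state is invariant under U($2N$), under the translations $T_m$, and under the $120^\circ$ rotation $\rho$ about the $A$ site at the origin. The product $\rho_h=T_{(1,0)}\rho$ is the rotation about a hexagon center. "Singlet" means U($2N$) invariant.

For a local singlet operator $O$, let $O_R=R^{-2}\sum_{m\in[0,R)^2}e^{-ik\cdot m}T_m(O)$. We say that $O$ has long-range order at $k$ if

$$\lim_{R\to\infty}\omega(O_R^\dagger O_R)=\|E_kO\Omega\|^2>0,\tag{2}$$

where $E_k$ projects on the eigenspace $T_m=e^{ik\cdot m}$. Two patterns matter.

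- **Kekulé order:** Eq. (2) holds at $k=K$ for some $O$ with $\rho_h(O)=O$. These are the quantum numbers of the cVBS and pVBS order parameter $D_{K,1}$ of Ref. [8]. They differ from those of the trimer orders.
- **Staggered order:** Eq. (2) holds at $k=0$ for some $O$ with $\rho(O)=e^{2\pi i/3}O$. These are the quantum numbers of the staggered VBS.

With $S_{\alpha\beta}(x)=c^\dagger_{x\alpha}c_{x\beta}$ for $\alpha\ne\beta$, define

$$C(x,y;\tau)=\epsilon_x\epsilon_y\langle\Omega,S_{12}(x)e^{-\tau H_\omega}S_{21}(y)\Omega\rangle .\tag{3}$$

This function is nonnegative (Appendix A). We call the spin correlations *short ranged* if

$$\sum_{x,y}|x-y|^2C(x,y;0)<\infty,\qquad G(\tau):=\sum_{x,y}C(x,y;\tau)\xrightarrow{\tau\to\infty}0,\tag{4}$$

where $y$ runs over one cell. Up to normalization, $G$ is the function from which Ref. [8] extracts the spin gap. Free Dirac fermions have $C\sim|x-y|^{-4}$ and violate the first condition only logarithmically.

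We call $\omega$ *gapped* if zero is an isolated eigenvalue of $H_\omega$ of finite multiplicity, with SU($2N$)-invariant eigenvectors. Appendix C shows that a spin gap implies Eq. (4). It also shows that the limit of torus ground states is gapped whenever a bounded number of singlet levels lie below a uniform gap. The definition thus covers gapped spin liquids.

### B. Statement of the results

Let $N\ge1$ and $U\ge0$ be arbitrary.

**Theorem 1.** Suppose that $\omega$ has short-ranged spin correlations. Then either $\omega$ has staggered order, or there are singlet vectors $\Phi_R$ with $\|\Phi_R\|\to1$ whose energy distributions concentrate at zero, and which satisfy $(T_m-e^{iK\cdot m})\Phi_R\to0$ and $(\rho_h-1)\Phi_R\to0$.

**Theorem 2.** Every gapped $\omega$ has Kekulé order or staggered order, and $\dim\ker H_\omega\ge3$. If $\omega$ is also reflection positive in the sense of Sec. V, it has Kekulé order and no staggered order.

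**Corollary.** The difference between the two lowest eigenvalues of $H$ on the $L\times L$ torus, counted with multiplicity, tends to zero as $L\to\infty$.

### C. The auxiliary field

We decouple the interaction in the density channel. Let $\theta_x(\tau)$ be the time integral of the auxiliary field, a continuous path with $\theta_x(0)=0$. One flavor propagates with

$$W(\tau)=e^{i\theta(\tau)}\tilde W(\tau),\qquad \partial_\tau\tilde W=-e^{-i\theta}he^{i\theta}\,\tilde W,\qquad\tilde W(0)=1 .\tag{5}$$

Since $\epsilon h\epsilon=-h$, we have $W^\dagger\epsilon W=\epsilon$.

Lattice symmetries act on paths by $(T_m\theta)_x=\theta_{x+m}$ and $(\rho\theta)_x=\theta_{\rho x}$. Time shifts and time reflection act by

$$(\sigma_\delta\theta)(\tau)=\theta(\tau+\delta)-\theta(\delta),\qquad(\Theta\theta)(\tau)=\theta(-\tau).$$

A *past function* depends only on $\theta(\tau)$ for $\tau\le0$. A function is *macroscopic* if it is invariant under all $T_m$. We write $\mathbb E_{\mathcal I}$ for the conditional expectation onto macroscopic functions.

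**Lemma 1.** There is a probability measure on paths, invariant under $T_m$, $\rho$, $\sigma_\delta$ and $\Theta$, with the following properties.

(i) There is a linear contraction $\Psi$ from square-integrable past functions to singlet vectors. It intertwines $T_m$ and $\rho$, and for $\tau\ge0$,

$$\langle\Psi(Y'),e^{-\tau H_\omega}\Psi(Y)\rangle=\mathbb E\big[\,\overline{Y'\circ\Theta\sigma_\tau}\;Y\big].\tag{6}$$

(ii) Macroscopic functions are past functions and are invariant under $\sigma_\delta$ and $\Theta$.

(iii) There is a random matrix $P$, translation invariant in law jointly with $\theta$, such that $\epsilon P^\dagger\epsilon=1-P$ and, for $\tau\ge0$,

$$\mathbb E\big|[W(\tau)P]_{xy}\big|^2\le C(x,y;\tau),\qquad\mathbb E\big|[W(-\tau)(1-P)]_{xy}\big|^2\le C(x,y;\tau).\tag{7}$$

Here $P$ is the equal-time Green's function of determinant QMC. The lemma is proved in Appendices A and B.

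## III. Short-ranged spin correlations and a unitary between the sublattices

A dimer covering gives a useful picture. Each flavor fills the bonding orbitals, which span the graph of a permutation from $A$ to $B$. We show that under Eq. (4) the same structure survives, with a random unitary in place of the permutation.

Identify each sublattice with $\mathbb Z^2$. A random matrix is *covariant* if $(X\circ T_m)_{rr'}=X_{r+m,r'+m}$. As in Ref. [19], set

$$\mathcal T(X)=\mathbb EX_{00},\qquad\|X\|_2^2=\mathbb E\sum_r|X_{r0}|^2,\qquad(\partial_jX)_{rr'}=(r-r')_jX_{rr'} .$$

Let $\mathcal S$ be the set of uniformly bounded covariant operators with $\|\partial X\|_2<\infty$. We use three standard facts.

- By translation invariance $\mathcal T$ is a faithful trace, so the bounded covariant operators form a finite von Neumann algebra. In particular, covariant isometries are unitary.
- A Hermitian covariant $a$ with $\|a\|_2<\infty$ is essentially self-adjoint on finitely supported vectors. Indeed, the projector $\Pi$ on the orthogonal complement of the range of $1\pm ia$ satisfies $\mathcal T(\Pi)\pm i\mathcal T(\Pi a)=0$, and both traces are real.
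- With $X^k=e^{ik\cdot r}Xe^{-ik\cdot r}$, the norm $\|\partial X\|_2$ is finite exactly when $\|X^k-X\|_2=O(|k|)$. Hence $\mathcal S$ is closed under adjoints, products, and power series inside their radius of convergence.

**Lemma 2.** Assume Eq. (4), and fix $\delta>0$ by $e^{3t\delta}=1.1$. There is a unitary past function $u:\ell^2(A)\to\ell^2(B)$ in $\mathcal S$, covariant also under $\rho$, such that

$$u\circ\Theta=u\,e^{i\Gamma},\qquad u\circ\sigma_\delta=D\,u\,e^{i\Gamma'}D' .\tag{8}$$

Here $\Gamma,\Gamma'\in\mathcal S$ are Hermitian and $D,D'$ are diagonal unitaries.

*Proof.* Choose $\tau_n\to\infty$ with $\sum_nG(\tau_n)<\infty$. Let $\mathcal V_\pm$ be the closure of $\{v\in\ell^2:W(\pm\tau_n)v\to0\}$. The form $\langle v,\epsilon v'\rangle$ is conserved by $W$, so it vanishes on each $\mathcal V_\pm$. By Eq. (7), almost surely the columns of $P$ lie in $\mathcal V_+$ and those of $1-P$ lie in $\mathcal V_-$.

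For $v$ finitely supported on $A$, write

$$2Pv=\big((1+ia)v,\;bv\big),\qquad2(1-P)v=\big((1-ia)v,\;-bv\big).\tag{9}$$

The matrix $a$ is Hermitian by Lemma 1(iii). By Eqs. (4) and (7), the matrices $a,b,\partial a,\partial b$ have finite $\|\cdot\|_2$.

Vanishing of the form gives $\|(1\pm ia)v\|=\|bv\|$. Therefore

$$u=-b(1-ia)^{-1},\qquad u_+=b(1+ia)^{-1}$$

are isometries, and hence unitaries. Their graphs lie in $\mathcal V_-$ and $\mathcal V_+$. They exhaust these spaces, since otherwise one of the spaces would contain a vector $(0,v')\neq0$, on which the form is negative.

Thus $u$ is determined by the past of $\theta$ and is covariant under lattice symmetries. It is a measurable past function, because two copies of $P$ that are conditionally independent given the past produce the same $u$.

The identity

$$(u^k-u)(1-ia)=-(b^k-b)+iu^k(a^k-a)$$

gives $\|u^k-u\|_2=O(|k|)$, so $u\in\mathcal S$.

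Equation (5) gives $W(\tau)\circ\Theta=\epsilon W(-\tau)\epsilon$. Hence $\mathcal V_-\circ\Theta=\epsilon\mathcal V_+$, and

$$u\circ\Theta=-u_+=ue^{i\Gamma},\qquad\Gamma=-2\arctan a=\int_0^1\frac{d\lambda}{i\lambda}\Big[\frac1{1+i\lambda a}-\frac1{1-i\lambda a}\Big].$$

The resolvent identity yields $\|\Gamma^k-\Gamma\|_2\le2\|a^k-a\|_2$, so $\Gamma\in\mathcal S$. It is a function of $\theta$ alone, because $i\Gamma$ is the principal logarithm of $u^\dagger(u\circ\Theta)$.

Finally, propagation over a time $\delta$ changes norms by at most a factor $1.1$. Hence $\mathcal V_-\circ\sigma_\delta=W(\delta)\mathcal V_-$, which means

$$u\circ\sigma_\delta=e^{i\theta_B(\delta)}\tilde u\,e^{-i\theta_A(\delta)},\qquad\tilde u=(\tilde W_{BA}+\tilde W_{BB}u)(\tilde W_{AA}+\tilde W_{AB}u)^{-1}.$$

By stationarity, $\tilde u$ is a unitary in $\mathcal S$. Since $\|\tilde W(\delta)-1\|\le0.1$, we have $\|\tilde u-u\|\le0.4/0.8$. The power series for $\Gamma'=-i\log(u^\dagger\tilde u)$ therefore converges in $\mathcal S$. ∎

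## IV. The VBS order

A dimer covering has a height function, and the Kekulé order parameter is the exponential of the height. A general unitary has no obvious height. We use instead the Berry phase that it acquires in a large skyrmion. This picture motivates the definition below but is not used in the proofs.

### A. The skyrmion determinant

Let $|r|$ and $\varphi$ be the polar coordinates of $r_1\vec e_1+r_2\vec e_2$, with $\varphi=0$ along $\vec e_1$. Choose a smooth function $\eta(|r|)$ equal to $\pi$ near the origin and to $0$ for $|r|\ge1$. Define

$$\psi(r)=\big(\cos\tfrac\eta2,\;e^{\pm i\varphi}\sin\tfrac\eta2\big),\qquad p=|\psi\rangle\langle\psi|,\qquad q=1-p,\tag{10}$$

with $\psi(0)=(0,1)$. The projector $p$ is smooth and wraps the sphere once. The matrix

$$Q_{ij}=\int d^2r\;\mathrm{tr}\Big(\frac{\partial p}{\partial r_i}\,q\,\frac{\partial p}{\partial r_j}\Big)$$

is Hermitian, and $Q_{12}-Q_{21}$ is $2\pi i$ times the skyrmion number. We choose the sign in Eq. (10) so that $\mathrm{Im}\,Q_{12}=\pi$.

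For a radius $R$, define the isometry $V|r\rangle=|r\rangle\otimes\psi(r/R)$. From now on $p=VV^\dagger$ and $q=1-p$, and operators on $\ell^2(\mathbb Z^2)$ act trivially on the spinor. Put

$$M(X)=V^\dagger XV,\qquad F(u)=\det\big[M(u)u^\dagger\big],\qquad f(u)=F(u)/|F(u)|,\tag{11}$$

with $f=1$ when $F=0$.

The entries of $M(X)$ are $X_{rr'}\langle\psi(r/R),\psi(r'/R)\rangle$. So $M(X)-X$ has finite rank and zero diagonal, and the determinant is well defined. It is unchanged when the phases of finitely many spinors are changed. Also $F(DuD')=F(u)$ for diagonal unitaries $D,D'$.

All limits below are in probability as $R\to\infty$. The first part of the next lemma is a lattice analogue of the Polyakov-Wiegmann formula [20].

**Lemma 3.** (a) For unitaries $u,v\in\mathcal S$, the probability that $F(u)=0$ tends to zero, and

$$\frac{F(uv)}{F(u)F(v)}\to e^{Z(u,v)},\qquad Z(u,v)=-\sum_{i,j}Q_{ij}\,\mathbb E_{\mathcal I}\big[\partial_jv\,(uv)^\dagger\,\partial_iu\big]_{00}.\tag{12}$$

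(b) For Hermitian $\Gamma\in\mathcal S$, the phase $f(e^{i\Gamma})$ converges to a macroscopic function.

*Proof.* For any $m$, the difference $p((r+m)/R)-p(r/R)$ is $O(|m|/R)$, and it is nonzero for only $O(R^2)$ values of $r$. This gives the Hilbert-Schmidt bound

$$\mathbb E\|[p,X]\|_{\rm HS}^2\le c\|\partial X\|_2^2\tag{13}$$

uniformly in $R$.

Let $X^{(\ell)}$ be the truncation of $X\in\mathcal S$ to $|r-r'|\le\ell$. Its commutator with $p$ has operator norm $O(\ell^3/R)$. Applying Eq. (13) to $X-X^{(\ell)}$ and letting $\ell\to\infty$ shows that $\|[p,X]\|\to0$.

Now $1-M(u)^\dagger M(u)=V^\dagger u^\dagger quV$ has norm at most $\|[p,u]\|^2$, and the same holds with $u^\dagger$ in place of $u$. So $M(u)$ is invertible with probability tending to one, and $\|M(u)^{-1}-M(u^\dagger)\|\to0$.

(a) Set

$$X=p\,u\,q\,v\,p=-[p,u]\,q\,[p,v],\qquad\Xi=M(u)^{-1}V^\dagger XV\,M(v)^{-1}.$$

Then $M(uv)=M(u)(1+\Xi)M(v)$, so $F(uv)=F(u)F(v)\det(1+\Xi)$.

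By Eq. (13), the trace norms of $X$ and $\Xi$ are bounded in probability, while their operator norms tend to zero. Therefore

$$\log\det(1+\Xi)=\mathrm{Tr}\,\Xi+o(1)=\mathrm{Tr}\big[(uv)^\dagger X\big]+o(1).\tag{14}$$

In the second step we replaced the inverses by $M(u^\dagger)$ and $M(v^\dagger)$ and commuted $p$ through $u^\dagger$.

Replace $u,v$ by $u^{(\ell)},v^{(\ell)}$ in the two commutators of $X$. By Eq. (13) and the Cauchy-Schwarz inequality, the mean error vanishes as $\ell\to\infty$, uniformly in $R$. At fixed $\ell$, expand both commutators about the site $r$ at which $q$ acts. The trace becomes

$$-\frac1{R^2}\sum_{r,i,j}\mathrm{tr}\Big(\frac{\partial p}{\partial r_i}q\frac{\partial p}{\partial r_j}\Big)\Big(\frac rR\Big)\,\big[\partial_jv^{(\ell)}(uv)^\dagger\partial_iu^{(\ell)}\big]_{rr}+O(1/R).$$

This is a smoothly weighted average of a bounded stationary field. By the mean ergodic theorem it converges to $Z(u,v)$ with truncated derivatives. Letting $\ell\to\infty$ proves (a).

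(b) Let $w=e^{i\lambda\Gamma}$ with $0\le\lambda\|\Gamma\|\le1/2$, so that $\|M(w)^{-1}\|\le2$. Using $M(w\Gamma)=M(w)M(\Gamma)+V^\dagger wq\Gamma V$, we find

$$\frac d{d\lambda}\log F(w)=i\,\mathrm{Tr}[M(\Gamma)-\Gamma]+i\,\mathrm{Tr}\big[M(w)^{-1}V^\dagger wq\Gamma V\big].$$

The first trace is zero. Since $\|[p,w]\|_{\rm HS}\le\lambda\|[p,\Gamma]\|_{\rm HS}$, integration gives $|\log F(w)|\le\lambda^2\|[p,\Gamma]\|^2_{\rm HS}$.

Take $\lambda=1/n$. Then $\mathbb E|f(w)^n-1|=O(1/n)$ uniformly in $R$. By (a), $f(e^{i\Gamma})/f(w)^n$ converges to a macroscopic function $\zeta_n$. Hence $\limsup_R\mathbb E|f(e^{i\Gamma})-\zeta_n|=O(1/n)$. The $\zeta_n$ thus form a Cauchy sequence, and $f(e^{i\Gamma})$ converges to their limit. ∎

### B. Quantum numbers of the skyrmion phase

Take $u$ from Lemma 2 and define the past function $Y_R=f(u)$. Its transformation laws involve the macroscopic vector

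$$s=\mathbb E_{\mathcal I}\sum_r r\,|u_{r0}|^2,\tag{15}$$

which is the flow, or weak winding number, of $u$ [21].

Let $\Lambda_m|r\rangle=|r+m\rangle$. Since $\partial_j\Lambda_m=m_j\Lambda_m$, Eq. (12) gives

$$Z(u,\Lambda_m)=-\sum_{i,j}Q_{ij}s_im_j,\qquad Z(\Lambda_m,u)=-\sum_{i,j}Q_{ij}m_is_j .\tag{16}$$

Covariance reads $u\Lambda_m=\Lambda_m(u\circ T_m)$, and $u\circ T_m$ has the same $s$ as $u$. Applying Lemma 3(a) to both sides yields

$$\frac{Y_R\circ T_m}{Y_R}\to e^{2\pi i(s_2m_1-s_1m_2)}.\tag{17}$$

The rotation sends the $A$ site of cell $r$ to cell $\rho r=(-r_1-r_2,r_1)$, and the $B$ site to cell $\rho r+(1,0)$. Hence $(u\circ\rho)_{rr'}=(\Lambda_{(-1,0)}u)_{\rho r,\rho r'}$. The overlaps of the spinors (10) are rotation invariant, up to the phase of $\psi(0)$. It follows that $F(u\circ\rho)=F(\Lambda_{(-1,0)}u)$.

The number $F(\Lambda_{(-1,0)})$ is the product of the overlaps of neighboring spinors along all rows parallel to $\vec e_1$. The rows $r_2$ and $-r_2$ contribute complex conjugate factors. On the central row the spinors are real, and for large $R$ exactly one overlap is negative. So $f(\Lambda_{(-1,0)})=-1$, and Eq. (16) gives

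$$\frac{Y_R\circ\rho}{Y_R}\to-e^{i\pi s_2}.\tag{18}$$

### C. Energy of the trial state and long-range order

*Proof of Theorem 1.* By Eq. (8),

$$u\circ\Theta\sigma_\delta=\big(Due^{i\Gamma'}D'\big)\,e^{i\Gamma\circ\sigma_\delta}.$$

Lemma 3 then shows that $\overline{Y_R\circ\Theta\sigma_\delta}\,Y_R$ converges to a macroscopic function $\zeta$ with $|\zeta|=1$.

Positivity fixes this phase. For the indicator $\chi$ of any macroscopic event, Lemma 1(i) and (ii) give

$$0\le\langle\Psi(\chi Y_R),e^{-\delta H_\omega}\Psi(\chi Y_R)\rangle\to\mathbb E[\chi\zeta].$$

Hence $\zeta=1$ almost surely. The vectors $\Phi_R=\Psi(Y_R)$ therefore satisfy

$$\|\Phi_R\|\le1,\qquad\langle\Phi_R,e^{-\delta H_\omega}\Phi_R\rangle\to1 .\tag{19}$$

So their norms tend to one and their energies concentrate at zero.

The mean displacement that $u$ produces in the plane, from an $A$ site to the $B$ sites, is

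$$\vec\kappa=(s_1-\tfrac13)\vec e_1+(s_2-\tfrac13)\vec e_2 .$$

It is macroscopic and rotates as a vector under $\rho$. There are two cases.

*Case 1: $\vec\kappa=0$ almost surely.* The limit in Eq. (17) is $e^{iK\cdot m}$, and that in Eq. (18) is $e^{-2\pi i/3}$. Since $\Psi$ is a contraction, $\Phi_R$ is asymptotically an eigenvector of $T_m$ and $\rho$ with these eigenvalues. The eigenvalue of $\rho_h=T_{(1,0)}\rho$ is then $1$. This is the second alternative of the theorem.

*Case 2: $\vec\kappa\neq0$ with positive probability.* Let $\chi=e^{i\arg\vec\kappa}$ on that event and $\chi=0$ elsewhere. By Lemma 1, $\Psi(\chi)$ and $\Psi(\bar\chi)$ are nonzero singlets of zero energy and zero momentum. Their $\rho$ eigenvalues are $e^{\pm2\pi i/3}$.

The vectors $O\Omega$, with $O$ a local singlet, are dense in the singlet sector. So some $O\Omega$ overlaps the eigenvector with eigenvalue $e^{2\pi i/3}$. Projecting $O$ on that eigenvalue preserves the overlap, and Eq. (2) follows at $k=0$. This is staggered order. ∎

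*Proof of Theorem 2.* A gapped state has a spin gap, so Eq. (4) holds. In Case 2 there is staggered order, and $\Omega,\Psi(\chi),\Psi(\bar\chi)$ are three orthogonal vectors in $\ker H_\omega$.

In Case 1, Eq. (19) and the gap force $\Phi_R$ to approach the finite-dimensional kernel. A subsequence converges to a unit singlet $\Phi$ with $T_m\Phi=e^{iK\cdot m}\Phi$ and $\rho_h\Phi=\Phi$. The density argument of Case 2 now gives Kekulé order. Using $\overline{Y_R}$ gives a further kernel vector at $-K$, so the dimension is again at least three. The statement about reflection positivity is proved in Sec. V. ∎

*Proof of the Corollary.* Otherwise some sequence of tori has a unique ground state and a uniform gap. A unique ground state is SU($2N$) invariant. By Appendix C, a limit state is then gapped with a one-dimensional kernel, contrary to Theorem 2. ∎

## V. Absence of the staggered order

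Consider a mirror line that bisects bonds at right angles, and let $\bar x$ be the image of $x$. Let $\mathcal R$ be the antilinear automorphism $c_{x\alpha}\mapsto\epsilon_xc^\dagger_{\bar x\alpha}$. We call $\omega$ *reflection positive* if $\omega(\mathcal R(O)O)\ge0$ for all local singlets $O$ on one side of the mirror. By the symmetries of $\omega$, this holds for all such mirrors once it holds for one.

Gibbs states of Eq. (1) have this property on rectangular tori that are halved by two parallel mirrors, with antiperiodic boundary conditions across them [22]. So $\omega$ has it whenever the thermodynamic limit is independent of the shape and boundary sign of the torus. We do not prove that independence.

Reflection positivity excludes staggered order, as Ref. [14] showed for a square-lattice magnet. In our setting the argument is as follows.

The linear map $J(O)=\mathcal R(O^\dagger)$ squares to the identity on singlets. Thus $O'=O-J(O)$ satisfies $\mathcal R(O')=-O'^\dagger$. Apply the positivity condition to the average of $O'$ over a large box on one side of the mirror. In the limit we obtain $-\|E_0O'\Omega\|^2\ge0$. Therefore

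$$E_0J(O)\Omega=E_0O\Omega$$

for every local singlet $O$.

For two mirrors at $60^\circ$, the product of the two maps $J$ acts on singlets as $\rho^{\pm1}$ followed by a translation. Hence $E_0\rho(O)\Omega=E_0O\Omega$, which is incompatible with staggered order. This completes the proof of Theorem 2.

## VI. Discussion on the Dirac-to-VBS transition

Theorem 2 leaves no room for a symmetric gapped phase between the semimetal and the VBS, however narrow. A simulation on finite lattices cannot exclude such a window. For $N=1$ the theorem rules out the gapped spin liquid proposed in Ref. [1], in agreement with Ref. [2]. The charge-loop-current state examined in Ref. [8] preserves translations and $\rho$, so it cannot by itself be a gapped phase for any $N$.

Ref. [8] reports a spin gap for $2N=4,6$ beyond the transition. Given that finding and the absence of staggered order, Theorem 1 requires zero-energy spectral weight in exactly the channel of $D_{K,1}$. If the singlet sector is also gapped above finitely many ground states, this weight is a Bragg peak.

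The results have four limitations.

- They do not show that a gap opens at a given $N$ and $U$.
- They do not distinguish the cVBS from the pVBS, which have the same symmetry.
- They produce a local order parameter with the quantum numbers of $D_{K,1}$, but do not show that it can be taken to be the nearest-neighbor bond operator.
- They do not determine the order of the transition.

## VII. Conclusions

In the half-filled SU($2N$) Hubbard model on the honeycomb lattice, a gap requires VBS symmetry breaking for every $N$ and $U$. If threefold rotation symmetry is unbroken at zero wave vector, the order is of Kekulé type. The association of gap and order observed numerically for SU(4) and SU(6) is thus an exact property of the model. It follows from the positivity of the auxiliary-field weight and from the sublattice structure of the fermion propagator.

## Appendix A: Auxiliary-field measure and absence of the sign problem

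**Finite volume.** Let the $\theta_x$ be independent Brownian motions of variance $U\tau$, with increments continued $\beta$-periodically. Expand $e^{-\beta H}$ in the hopping, and between hops use $\mathbb Ee^{i\nu\theta(\tau)}=e^{-U\tau\nu^2/2}$. This writes $e^{-\beta H}$ as the average of $e^{-iN\sum_x\theta_x(\beta)}$ times the second quantization of $W=W(\beta)$ on all flavors.

We have $W^\dagger=\epsilon W^{-1}\epsilon$ and $\det W=e^{i\sum_x\theta_x(\beta)}$. Hence $\overline{\det(1+W)}=\det(1+W)/\det W$, and the weight of a path is

$$e^{-iN\sum_x\theta_x(\beta)}\det(1+W)^{2N}=|\det(1+W)|^{2N}.$$

This is the continuous-time form of the positivity shown in Ref. [8]. Normalizing it defines a probability measure.

For a real step function $j$ of bounded space-time support, let $Y_j=\exp(i\sum_x\int j_x\,d\theta_x)$. The Gaussian average gives

$$\mathbb EY_j=e^{-U\|j\|^2/2}\Big\langle\mathrm T\exp\Big[-U\sum_x\int d\tau\,j_x(\tau)\nu_x(\tau)\Big]\Big\rangle .\tag{A1}$$

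The $n$th term of the time-ordered series is bounded by $(UN\|j\|_1)^n/n!$.

Let $P=(1+W)^{-1}$, so that $\epsilon P^\dagger\epsilon=1-P$. In the spin correlation, flavor 2 contributes $[W(\tau)P]_{xy}$. Flavor 1 contributes

$$[(1-P)W(\tau)^{-1}]_{yx}=\epsilon_x\epsilon_y\,\overline{[W(\tau)P]_{xy}} .$$

By continuity, paths with $\det(1+W)=0$ can only add a nonnegative amount to $C$. This proves $C\ge0$ and the first bound in Eq. (7) on the torus. The second follows from $W(-\tau)(1-P)=W(\beta-\tau)P$, cyclicity of the trace and flavor symmetry.

**Analytic continuation.** We use the following consequence of the two-constants theorem. If uniformly bounded analytic functions on the strip $-2\le\mathrm{Im}\,z\le0$, continuous up to the boundary, tend to zero on the real axis, then they tend to zero at $z=-i$.

Let $\alpha_z$ denote real-time evolution. For local even operators and $\tau_1\ge\dots\ge\tau_n$, consider $\langle\alpha_{z\tau_1}(O_1)\cdots\alpha_{z\tau_n}(O_n)\rangle$. For real $z$ it converges to its value in $\omega$, by the Lieb-Robinson bound [18,23]. On the strip it is bounded for large $\beta$, by Hölder's inequality. The function in $\omega$ is bounded there because $H_\omega\ge0$. Hence all imaginary-time-ordered correlations converge.

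**The limit.** Equation (A1) with imaginary $j$ gives

$$\mathbb Ee^{\lambda[\theta_x(\tau)-\theta_x(\tau')]}\le\exp\big[|\tau-\tau'|\,(U\lambda^2/2+UN|\lambda|)\big].$$

Fourth moments of short increments are therefore $O(|\tau-\tau'|^2)$. Also $\mathbb E|P_{xy}|^2\le1$. By Kolmogorov's criterion the laws of $(\theta,P)$ are tight, and we take a subsequential limit.

Equation (A1) holds in the limit with the correlations of $\omega$. It implies invariance under $T_m$, $\rho$ and $\sigma_\delta$. Invariance under $\Theta$ follows by complex conjugation, which reverses the time order.

A truncated Dyson series for $[W(\tau)P]_{xy}$ is a continuous function of finitely many paths and entries of $P$. The remainder after order $n$ has root mean square at most $\sum_{l>n}(3t|\tau|)^l/l!$, uniformly in $L$ and $\beta$. The same is true with $1-P$. So Eq. (7) survives the limit by Fatou's lemma, proving Lemma 1(iii).

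For $j$ supported in $\tau\le0$, define

$$\Psi(Y_j)=e^{-U\|j\|^2/2}\;\mathrm T\exp\Big[-U\sum_x\int d\tau\,j_x(\tau)\,e^{\tau H_\omega}\nu_xe^{-\tau H_\omega}\Big]\Omega .$$

Only contractions $e^{-\tau'H_\omega}$ with $\tau'\ge0$ occur in this series. Equation (A1) gives Eq. (6) for linear combinations of these exponentials. In particular $\|\Psi(Y)\|^2\le\mathbb E|Y|^2$, so $\Psi$ extends to all square-integrable past functions. This is the Osterwalder-Schrader construction [24], and it proves Lemma 1(i).

## Appendix B: Macroscopic variables are static

For a local singlet $O$, take $O_R$ with $k=0$. Then

$$\langle O_R\Omega,H_\omega O_R\Omega\rangle\le\omega\big([O_R^\dagger,[H,O_R]]\big)=O(R^{-2}).$$

Hence $H_\omega E_0=0$ on the singlet sector.

Expand $\mathbb E[Y_{j'}\,(Y_j\circ T_m)]$ by Eq. (A1). For large $m$ the Gaussian prefactor factorizes. Each term of the series is a time-ordered product of two groups of densities, one at times $\tau'_1\ge\dots\ge\tau'_l$ and the other, translated by $m$, at times $\tau_1\ge\dots\ge\tau_n$.

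Replace every imaginary time $\tau$ by the real time $z\tau$. The two groups then commute as $|m|\to\infty$. Since $H_\omega E_0=0$, the average over $m$ in a large box converges to

$$\big\langle\Omega,\;\nu\,e^{-iz(\tau_1'-\tau_2')H_\omega}\nu\cdots\nu\;E_0\;\nu\,e^{-iz(\tau_1-\tau_2)H_\omega}\nu\cdots\nu\,\Omega\big\rangle,$$

with site labels suppressed. This function is bounded and analytic for $\mathrm{Im}\,z<0$. By Appendix A, the convergence extends to $z=-i$.

The limit depends only on time differences within each group. Thus $\mathbb E[Y_{j'}\,\mathbb E_{\mathcal I}Y_j]$ is unchanged when $j$ alone is shifted in time. The exponentials span a dense subspace, so every macroscopic function is invariant under time shifts. Approximating such a function in a finite time window and shifting the window shows that it is a past function.

Finally, let $\chi$ be real, bounded and macroscopic, and put $\chi'=\chi-\chi\circ\Theta$. Equation (6) gives $0\le\|\Psi(\chi')\|^2=-\mathbb E\chi'^2$, so $\chi'=0$. This proves Lemma 1(ii).

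## Appendix C: Consequences of a gap

**A spin gap implies Eq. (4).** Suppose that the vectors $S_{\alpha\beta}(x)\Omega$ have spectral support in $[\Delta,\infty)$ with $\Delta>0$. We follow Ref. [23]. For $d=|x-y|>0$,

$$\omega\big([S_{12}(x),\alpha_z(S_{21}(y))]\big)=\int e^{izE}d\mu(E)-\int e^{-izE}d\mu'(E).$$

Both measures are supported in $[\Delta,\infty)$, have variation at most one, and have total mass $\epsilon_x\epsilon_yC(x,y;0)$.

Integrate over real $z$ against $e^{-z^2/2d}/(i\pi z)$. This replaces $e^{\pm izE}$ by $\pm\,\mathrm{erf}(E\sqrt{d/2})$. The right side becomes $2\epsilon_x\epsilon_yC(x,y;0)+O(e^{-d\Delta^2/2})$.

The commutator is bounded by $\min\{2,\,ce^{-d}(e^{v|z|}-1)\}$ for some constants $c,v$. Splitting the integral at $|z|=d/2v$ shows that the left side is exponentially small in $d$. This proves the first condition in Eq. (4).

Next apply the spin gap to $\sum_x\epsilon_xS_{21}(x)\Omega$, with the sum over a box. This gives

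$$\sum_{x,y\in\rm box}C(x,y;\tau)\le e^{-\Delta\tau}\sum_{x,y\in\rm box}C(x,y;0).$$

Dividing by the volume and using $C\ge0$, we obtain $G(\tau)\le e^{-\Delta\tau}G(0)$.

**A finite-size gap implies that $\omega$ is gapped.** Let $\omega$ be a limit of zero-temperature states $\omega_L$. Suppose each torus has at most $g$ levels with excitation energy below $\Delta$, all SU($2N$) invariant.

Represent $\omega_L$ by the projector $\Pi_L$ on its lowest level, viewed as a Hilbert-Schmidt vector with $H$ acting from the left. On the space of vectors $O\Pi_L$, at most $g^2$ levels have excitation energy below $\Delta$. So every $(g^2+1)$-dimensional space of local operators contains some $O\ne0$ with

$$\omega_L(O^\dagger[H,O])\ge\Delta\,\omega_L(O^\dagger O).$$

By compactness the same holds for $\omega$. Local vectors form a core for $H_\omega$ [18], so by the min-max principle $H_\omega$ has at most $g^2$ levels below $\Delta$.

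The inequality also holds for every local $O$ with no SU($2N$)-invariant component, so these levels are invariant. Thus $\omega$ is gapped, and its kernel is one-dimensional when $g=1$.
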